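# Resonant polaron in a molecular Bose–Einstein condensate: exact leading-order spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one impurity atom that interacts resonantly with a spin-1/2 Fermi gas in the deep Bose–Einstein condensate (BEC) regime. All processes contributing to its energy at first order in the density are summed into a ratio of two explicit convergent series, for any mass ratio and any dimension $2<D<4$. Closed forms follow near $D=2$, near $D=4$, and for a light impurity. In three dimensions the light-impurity expansion is solved to all orders, together with the positions and widths of the Efimov resonances. The previously reported dominance of two-body scattering holds near $D=4$. It fails near $D=2$, for light impurities, and at every mass ratio in $D=3$.

## I. Introduction

Impurities in ultracold gases have become a standard testing ground for the theory of quasiparticles. Depending on the statistics of the host, one deals with Fermi [1] or Bose [2] polarons. Mixtures of Bose and Fermi superfluids [3] connect the two problems, because the host can be tuned from a Fermi sea to a condensate of molecules.

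An impurity in such a medium can bind two fermions of opposite spins. The resulting trimer formation has been studied variationally [4,5] and by diffusion Monte Carlo [6]. For a weak impurity–fermion coupling, the polaron energy is known to second order [7–9]. On the BEC side it is set by the atom–molecule scattering length, which has been computed numerically for selected masses in three dimensions [10,11]. In particular, Cui [10] showed that this length is log-periodic in the three-body parameter. She fitted its universal constants for equal masses, including the resonant case.

Hryhorchak and Pastukhov [12] treated the resonant impurity for general masses and $2<D<4$. They evaluated numerically a subset of the diagrams of first order in the density, and concluded that two-body scattering dominates. To our knowledge, the complete first-order coefficient at resonance has not been obtained analytically, nor by any method for $D\ne3$.

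Here we obtain it over the whole parameter range of Ref. [12]. The general result is Eq. (17), and its closed-form limits are Eqs. (24) and (27)–(30). We also prove that in three dimensions the Efimov term is nonzero at every mass ratio.

## II. Formulation

### A. Model

Fermions of mass $m$ and an impurity of mass $m_i$ are described by the Euclidean action

$$
S=\int dx\left\{f^*_\sigma(\partial_\tau-\xi)f_\sigma+i^*(\partial_\tau-\xi_i)i-g f^*_\uparrow f^*_\downarrow f_\downarrow f_\uparrow-g_i f^*_\sigma f_\sigma i^*i\right\},\tag{1}
$$

where $\xi$ and $\xi_i$ are the kinetic energies measured from the chemical potentials. The coupling $g$ is fixed by the molecular binding energy $\epsilon_b=\hbar^2/ma^2$. Unless stated otherwise, $g_i$ is tuned to unitarity, $a_i=\infty$. We use the notation

$$
\nu=\frac D2-1\in(0,1),\qquad \cos\phi=\frac{m}{m+m_i},\qquad \int_{\bf p}=\int\frac{d^Dp}{(2\pi)^D},\qquad S_D=\frac{2\pi^{D/2}}{\Gamma(D/2)}.\tag{2}
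$$

The mass angle runs from $\phi\simeq\sqrt{2m_i/m}$ for a light impurity to $\pi/2$ for a static one.

### B. Pure molecules

At $na^D\ll1$, where $n$ is the density of molecules, the host is a dilute Bose gas. Its coupling is $g_{dd}\sim\epsilon_ba^D$, and in three dimensions the corresponding scattering length is $a_{dd}\simeq0.60a$ [13]. The low-lying excitations have the Bogoliubov spectrum

$$
E_q=\sqrt{\varepsilon_q(\varepsilon_q+2ng_{dd})},\qquad \varepsilon_q=\hbar^2q^2/4m .\tag{3}
$$

### C. Including impurity

At first order in $n$, the impurity self-energy consists of diagrams with one incoming and one outgoing condensate line. Internal molecular propagators carry no power of $n$, so all of them must be kept. The sum is the vacuum impurity–molecule amplitude at threshold, which gives the standard result [7,10,11]

$$
E_i=ng_{ad}\equiv\epsilon_b\,na^D\,\Delta e .\tag{4}
$$

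Throughout, $n\to0$ is taken first, away from the poles of $g_{ad}$. When trimers exist, Eq. (4) describes the long-lived branch that connects to the free impurity.

Introduce the coordinates

$$
{\bf x}=\frac{{\bf r}_\uparrow-{\bf r}_\downarrow}{a},\qquad {\bf y}=\frac{{\bf r}_i-({\bf r}_\uparrow+{\bf r}_\downarrow)/2}{\ell},\qquad \ell=\frac{a}{2\tan(\phi/2)} .
$$

At threshold the wave function obeys $(1-\nabla_x^2-\nabla_y^2)\Psi=0$ away from three contact planes. These are the molecular plane ${\bf x}=0$ and the impurity planes ${\bf y}=\pm{\bf x}\tan(\phi/2)$. The first makes an angle $\theta_1=(\pi-\phi)/2$ with the other two, which meet at $\theta_2=\phi$.

Each plane carries a source. Let

$$
T(p)=(1+p^2)^\nu,\qquad N_D=|\Gamma(-\nu)|/(4\pi)^{D/2}.
$$

Integrating over the transverse momentum shows that a source $F(p)$ produces the regular part $-N_DTF$ on its own plane. On a plane at angle $\theta$ it produces $N_DX_\theta F$, where

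$$
X_\theta F(p)=\frac{1}{N_D\sin^{2\nu}\theta}\int_{\bf q}\frac{F(q)}{p^2+q^2-2\,{\bf p}\cdot{\bf q}\cos\theta+\sin^2\theta}.\tag{5}
$$

Call $F$ the molecular source and $H$ the common source on the impurity planes. The contact conditions are the Skorniakov–Ter-Martirosian equations [10,14]

$$
(T-1)F=2X_{\theta_1}H,\qquad TH=X_{\theta_1}F+X_{\theta_2}H .\tag{6}
$$

At small momenta $F\simeq(2\pi)^D\delta({\bf p})-g_{ad}/(\epsilon_b\ell^Dp^2)$.

In three dimensions the exchange operators are diagonalized by the substitution $p=\sinh\alpha$ and a Fourier transform [15,16]. To extend this to any $D$, we use the known hyperangular functions [17]

$$
\mathcal F_s(z)={}_2F_1\!\left(\tfrac{D-1+is}{2},\tfrac{D-1-is}{2};\tfrac D2;z\right).\tag{7}
$$

With $R^2=x^2+y^2$ and $\sin\chi=x/R$, the function $R^{1-D}K_{is}(R)\mathcal F_s(\cos^2\chi)$ solves the free equation for ${\bf x}\ne0$. As $\chi\to0$,

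$$
\mathcal F_s(\cos^2\chi)\simeq\frac{\Gamma(\nu)\Gamma(1+\nu)}{|\Gamma_s|^2}\,\chi^{-2\nu}-\frac{\cosh(\pi s/2)}{\sin\pi\nu},\qquad \Gamma_s\equiv\Gamma\!\left(\nu+\tfrac{1+is}2\right).
$$

The singular term corresponds to a source proportional to $K_{is}(y)/y$, whose Fourier transform is proportional to $\Phi_s(p)=\mathcal F_s(-p^2)$. The regular part at $\chi=0$ and the value on the plane $\chi=\theta$ have the same dependence on $R$. Their ratio gives

$$
X_\theta\Phi_s=k_\theta(s)\,T\Phi_s,\qquad k_\theta(s)=\frac{\sin\pi\nu}{\cosh(\pi s/2)}\,\mathcal F_s(\cos^2\theta).\tag{8}
$$

We write $k_{1,2}$ for $k_{\theta_{1,2}}$.

The $\Phi_s(\sinh\alpha)$ are Jacobi functions of order $(\nu,\nu)$. They define the unitary transform [18]

$$
\hat W(s)=\int_{\bf p}T\Phi_sW,\qquad W=\int_0^\infty d\rho(s)\,\Phi_s\hat W,\qquad d\rho=\frac{4^\nu S_D}{\pi}\,s\sinh\frac{\pi s}{2}\,|\Gamma_s|^2ds .\tag{9}
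$$

They also have the Mehler representations

$$
\begin{aligned}
\Phi_s(\sinh\alpha)&\propto\int_0^\alpha(\cosh2\alpha-\cosh2\alpha')^{\nu-1/2}\cos s\alpha'\,d\alpha',\\
\mathcal F_s(\sin^2\beta)&\propto\int_0^\beta(\cos2\beta'-\cos2\beta)^{\nu-1/2}\cosh s\beta'\,d\beta',
\end{aligned}\tag{10}
$$

with positive prefactors independent of $s$. Two facts follow:

- Each $k_\theta(s)$ is positive, strictly decreasing for $s>0$, and $O(e^{-\theta s})$.
- For $|{\rm Im}\,s|\le\eta$ one has $|\Phi_s|\le\Phi_{i\eta}$, and $\Phi_{i\eta}\sim p^{1-D+\eta}$ at large $p$.

Now define $\hat W=\hat F-2k_1\hat H$. The second of Eqs. (6) gives $\hat H=k_1\hat W/Q$ and $\hat F=(1+V)\hat W$, where

$$
Q(s)=1-k_2-2k_1^2,\qquad V(s)=\frac{2k_1^2}{Q}.\tag{11}
$$

The first becomes $TW=F$, that is, $(T-1)W=VW$. Dividing by $T-1$ and adding the incident wave, we obtain

$$
\hat W(s)=1+\int d\rho(s')\,\mathcal G(s,s')V(s')\hat W(s'),\qquad \mathcal G(s,s')=\int_{\bf p}\frac{T}{T-1}\Phi_s\Phi_{s'} .\tag{12}
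$$

Since $T-1\simeq\nu p^2$ and $\Phi_s(0)=1$, the energy is

$$
\Delta e=-\frac{\mathcal A}{\nu\,[2\tan(\phi/2)]^D},\qquad \mathcal A=\int d\rho\,V\hat W .\tag{13}
$$

The two-body term $\Delta e^{(1)}$ of Ref. [12] corresponds to $\hat W\to1$ and $Q\to1$. Parseval's identity, Eq. (5) and one Feynman parameter give

$$
\mathcal A^{(1)}=\int d\rho\,2k_1^2=\frac{2(4\pi)^{D/2}\,{}_2F_1\!\left(1,2;2+\nu;\sin^2\frac\phi2\right)}{\Gamma(-\nu)^2\,\Gamma(2+\nu)\cos^{4\nu}\frac\phi2}.\tag{14}
$$

The total energy of Ref. [12] corresponds to $\int d\rho\,2k_1^2/(1+k_2)$. This differs from Eq. (13) in two ways. It omits the intermediate molecular propagators, which are of the same order in $n$. It also has the sign of $k_2$ appropriate to identical fermions, whereas the two atoms of a molecule are distinguishable and have a symmetric orbital wave function.

## III. Results

### A. Arbitrary mass ratio

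The function $Q(s)$ increases monotonically to unity. If $Q(0)>0$, then $V$ is regular and no three-body parameter is needed. If $Q(0)<0$, then $V$ has a single pole at the Efimov exponent $s_0>0$, with residue $r=2k_1^2(s_0)/Q'(s_0)>0$.

The meaning of this pole is fixed by the three-body parameter $\kappa_*$, defined by a trimer energy $-\hbar^2\kappa_*^2/m$ at $a=a_i=\infty$:

$$
\frac1{s-s_0}\to\mathcal P\frac1{s-s_0}-\pi\cot\vartheta\;\delta(s-s_0),\qquad \vartheta=s_0\ln(a\kappa_*).\tag{15}
$$

To see this, note that $\Phi_s\simeq{\rm Re}[c(s)p^{1-D+is}]$ at large $p$. The prescription (15) multiplies $c(s_0)$ in the tail of $F$ by $\pi(i-\cot\vartheta)\propto e^{-i\vartheta}$. This matches the tail of the trimer amplitude $\Phi_{s_0}(p/a\kappa_*)$.

Let $\mathcal C$ be the positive half-axis, passing below $s_0$, if present, along a small semicircle of radius $\eta<\nu$. Define the Fredholm determinants

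$$
Z_\zeta=\sum_{j=0}^\infty\frac{(-1)^j}{j!}\int_{\mathcal C}\prod_{k=1}^jd\rho(s_k)V(s_k)\;\det_{k,l\le j}\big[\mathcal G(s_k,s_l)+\zeta\big],\qquad\zeta=0,1 .\tag{16}
$$

Each matrix element is a scalar product of two vectors with squared norms at most $\mathcal G(i\eta,i\eta)+\zeta$. This number is finite, because $D>2$ controls small $p$ and $\eta<\nu$ controls large $p$. By Gram's inequality, the $j$th term of Eq. (16) is bounded by

$$
\frac{B^j}{j!},\qquad B=[\mathcal G(i\eta,i\eta)+\zeta]\int_{\mathcal C}|V\,d\rho|<\infty .
$$

Both series therefore converge for all masses, however strong the multiple scattering.

Adding $\zeta$ to the kernel is a rank-one change, so $Z_\zeta=Z_0(1-\zeta\mathcal A_{\mathcal C})$, where $\mathcal A_{\mathcal C}$ is the amplitude computed on $\mathcal C$. The contour corresponds to $\cot\vartheta=-i$. Changing $\cot\vartheta$ is also a rank-one change, so each determinant is linear in it and is real for real $\vartheta$. The physical determinant is thus ${\rm Re}Z_\zeta-\cot\vartheta\,{\rm Im}Z_\zeta$. Wherever the denominators are nonzero, we arrive at

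$$
\boxed{\;
\Delta e=\frac{1}{\nu[2\tan(\phi/2)]^D}\times
\begin{cases}
\dfrac{Z_1}{Z_0}-1, & Q(0)>0,\\[3mm]
\dfrac{{\rm Im}(e^{-i\vartheta}Z_1)}{{\rm Im}(e^{-i\vartheta}Z_0)}-1, & Q(0)<0 .
\end{cases}}\tag{17}
$$

The same formula covers finite $a_i$, provided the molecule remains the lowest two-body state. The left side of the second of Eqs. (6) then becomes $(T-\lambda)H$, where $\lambda<1$ vanishes at unitarity. For $a_i>0$, $\lambda^{1/\nu}$ is the ratio of the two binding energies. Repeating the steps above for the vector $(F,\sqrt2H)$ replaces $V$ and $\mathcal G+\zeta$ by the matrices

$$
\mathsf k(1-\mathsf k)^{-1},\quad \mathsf k=\begin{pmatrix}0&\sqrt2k_1\\ \sqrt2k_1&k_2\end{pmatrix},
\qquad\text{and}\qquad
{\rm diag}\Big(\mathcal G+\zeta,\ \int_{\bf p}\frac{\lambda T\,\Phi_s\Phi_{s'}}{T-\lambda}\Big).
$$

Equation (16) then includes a sum over the two channels.

### B. Three dimensions

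For $D=3$ everything is elementary. We have $d\rho=4\pi s^2ds$, $\Phi_s=2\sin s\alpha/(s\sinh2\alpha)$, and

$$
k_1=\frac{2\sinh(s\phi/2)}{s\sin\phi\,\cosh(\pi s/2)},\qquad k_2=\frac{2\sinh[s(\pi/2-\phi)]}{s\sin2\phi\,\cosh(\pi s/2)} .\tag{18}
$$

Because $k_2(0)\ge1$, the pole is present for all masses. With $w=s\hat W$ and $\sigma=Vw$, Eq. (12) reads

$$
\begin{gathered}
w(s)=s+\int_0^\infty G(s,s')\sigma(s')\,ds',\\
G=\frac2\pi\int_0^\infty\frac{\sin s\alpha\,\sin s'\alpha}{\cosh\alpha-1}\,d\alpha=\gamma(s+s')-\gamma(s-s'),\qquad\gamma(s)=s\coth\pi s .
\end{gathered}\tag{19}
$$

At large $s$, $w\simeq s-\tilde a$. Here $\tilde a=-2\int s\sigma\,ds=a_{ad}/\ell$, and $a_{ad}$ is the impurity–molecule scattering length.

From now on $w$ and $\tilde a$ refer to the contour $\mathcal C$. Equation (17) takes the form of Efimov's radial law [10,19], with all constants determined:

$$
\begin{gathered}
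E_i=\pi\hbar^2n\,a_{ad}\,\frac{2m+m_i}{mm_i},\qquad \frac{a_{ad}}a=c_1+c_2\cot(\vartheta-\psi),\\
c_1-ic_2=\frac{Z_1/Z_0-1}{4\pi\tan(\phi/2)},\qquad \psi=\arg Z_0 .
\end{gathered}\tag{20}
$$

We now prove that $Z_0\ne0$ and $c_2>0$ for every mass ratio.

Replace the free term $s$ in Eq. (19) by $Cs$, where $C=1$ or $C=0$. Multiply by $\sigma^*$ and integrate. Since $G$ is real and symmetric,

$$
C\,{\rm Im}\int s\sigma\,ds=\pi r|w(s_0)|^2 .\tag{21}
$$

For $C=1$ this gives $c_2=\pi r|w(s_0)|^2\cot(\phi/2)$. If $Z_0=0$, there is a nontrivial solution with $C=0$, and Eq. (21) forces it to vanish at $s_0$. Both claims therefore follow if no nontrivial solution has $w(s_0)=0$.

Suppose that one does. Then $\sigma$ has no pole, the equation is real, and we may take $w$ real. It is odd and analytic on the real axis. The factorization

$$
\frac1{\cosh\alpha-1}=\frac2{\alpha^2}\left[\frac{\alpha/2}{\sinh(\alpha/2)}\right]^2
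$$

allows us to write it as a double convolution,

$$
w=L*L*h,\qquad L(s)=\frac{\pi}{2\cosh^2\pi s},\qquad h(s)=Cs+2\int_0^\infty\min(s,s')\,\sigma(s')\,ds',\tag{22}
$$

where $h$ is continued as an odd function and $h''=-2\sigma$. We count zeros in three steps.

*(i) The function $w$ has finitely many real zeros.* This is clear unless $w$ tends to zero at infinity. In that case its Fourier transform is that of $\sigma$ divided by $\cosh\alpha-1$. Because $V$ decays exponentially, the inversion contour can be shifted step by step into the complex plane.

If the contour meets a pole, necessarily with ${\rm Im}\,\alpha=2\pi k$, then $w\simeq(C's+C'')e^{-2\pi ks}$ and the zeros do not accumulate. If it meets none, we use Parseval's identity on the lines ${\rm Im}\,\alpha=b=(2k+1)\pi$, where $|\cosh\alpha-1|\ge2$. It gives

$$
2\|e^{bs}w\|_2\le\|e^{bs}Vw\|_2 .
$$

Since $|V|<1$ beyond some $s_1$, letting $k\to\infty$ forces $w=0$ for $s>s_1$. By analyticity $w\equiv0$, which is excluded.

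*(ii) Let $w$ have $\mathcal N$ positive zeros, counted with multiplicity. Then $h$ changes sign at least $\mathcal N$ times for $s>0$.* In the variables $X=e^{2\pi s}$ and $Y=e^{2\pi s'}$, convolution with $L$ has the kernel $X/(X+Y)^2$. Up to positive factors, this is two successive Laplace transforms. By Laguerre's rule [20], a Laplace transform has no more zeros, counted with multiplicity, than its original has sign changes. The odd function $w$ has at least $2\mathcal N+1$ real zeros, and the claim follows.

*(iii) Every maximal interval of constant sign of $h$ on $s>0$ contains a point where $\sigma$ has that sign.* For a bounded interval this follows from $h''=-2\sigma$. For the unbounded one with $C=0$, it follows from $h'(\infty)=0$. For $C=1$, the functions $h$, $w$ and $V$ are all positive at large $s$.

Hence $\sigma$ changes sign at least $\mathcal N$ times on $s>0$. But $V$ has no zeros and its pole removes one zero of $w$, so $\sigma$ has only $\mathcal N-1$ positive zeros. This contradiction completes the proof.

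The first-order energy thus takes every real value as $a\kappa_*$ runs through one period, while the two-body term (14) stays fixed. There is no mass ratio at which two-body scattering controls the three-dimensional polaron.

### C. Light impurity

Let $\phi\to0$ at any fixed $D$. For $s<\phi^{-1/2}$ we have $k_1\simeq\sin\pi\nu/\cosh(\pi s/2)$. The expansion below Eq. (7) shows that $k_2\gg1$ there. Uniformly in this range,

$$
V\simeq-\frac{2k_1^2}{k_2}\simeq-\frac{2\sin\pi\nu\;|\Gamma_s|^2}{\Gamma(\nu)\Gamma(1+\nu)\cosh(\pi s/2)}\,\phi^{2\nu}.\tag{23}
$$

For $s>\phi^{-1/2}$, Eq. (10) gives $-k_2'/k_2\ge\phi/2$. Choosing $\eta=\phi^2$, we then have $|Q|\gtrsim\phi^3$ on this part of $\mathcal C$, while $k_1^2=O(e^{-(\pi-\phi)s})$. This region contains the pole, and its contribution is smaller than any power of $\phi$.

Equation (12) can therefore be iterated, and $\mathcal A\simeq\int d\rho\,V$. The required integral is a case of the de Branges–Wilson formula [21], with parameters $\frac12,\frac12,\frac12+\nu,\frac12+\nu$:

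$$
\int_0^\infty s\tanh\frac{\pi s}2\,|\Gamma_s|^4ds=\frac{2\,\Gamma(1+\nu)^4}{1+2\nu}.
$$

Outside Efimov resonances that are narrower than any power of $\phi$, we find

$$
\Delta e\simeq\frac{(4\pi)^{D/2}(D-2)}{2(D-1)\,\Gamma(2-D/2)}\,\frac m{m_i}.\tag{24}
$$

This energy is positive. The two-body term is negative and of the larger order $(m/m_i)^{D/2}$, so the three-body processes cancel it completely at leading order.

In three dimensions the expansion can be carried to any order. Put

$$
t=\tanh\frac{\pi s}2,\qquad u=\frac1t-t,\qquad v=\frac1t+t .
$$

Expanding Eqs. (11) and (18) as $V=\sum V_j\phi^j$ gives polynomials in $s$, $t$ and $1/t$, each containing the factor $u$:

$$
\begin{aligned}
V_1&=-2su, & V_3&=-2su\left(4s^2t^2-\tfrac5{12}s^2-\tfrac13\right),\\
V_2&=-4s^2ut, & V_4&=-2s^2ut\left(8s^2t^2-\tfrac53s^2-\tfrac43\right).
\end{aligned}\tag{25}
$$

For $s<\phi^{-1/2}$, the remainder is bounded by the next power of $\phi$ times a polynomial times $e^{-\pi s}$. Together with the estimate above, this makes $w=s+\sum w_j\phi^j$ and $\tilde a=\sum\tilde a_j\phi^j$ asymptotic expansions.

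By Eq. (19), $G$ inverts the operator $\cos\partial_s-1$. Difference equations of this type are known for three bosons [22]. Each $w_j$ is the unique bounded odd function, regular for $|{\rm Im}\,s|\le1$, that satisfies

$$
\tfrac12[w_j(s+i)+w_j(s-i)]-w_j(s)=\sigma_j\equiv\sum_{k=1}^{j}V_kw_{j-k},\qquad w_0=s .
$$

Uniqueness holds because the Fourier transform of a homogeneous solution is supported at $\alpha=0$.

This equation can be solved algebraically. Under $s\to s\pm i$, $v$ is invariant and $u$ changes sign. If the lower $w_k$ are polynomials in $s,t,1/t$, then $\sigma_j$ is a sum of terms $P(s)v^k$ and $P(s)uv^k$. On the polynomials $P$ the left side acts as $\cos\partial_s-1$ and $-\cos\partial_s-1$, respectively. Both operators map the polynomials onto themselves, which yields a decaying odd particular solution.

Its poles at $s=0$ and $s=\pm i$ are removed by adding a homogeneous solution $P_0(v)+sP_1(v)$ with $P_1(\pm2)=0$. The difference between the principal parts at $0$ and $i$ fixes $P_1$, and the remainder fixes $P_0$. Expanding $s$ in $1/v$ near these points produces only inverse powers of $\pi$. By induction, every $w_j$ is elementary, and **every coefficient $\tilde a_j=-w_j(\infty)$ is a polynomial in $1/\pi$ with rational coefficients.**

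The first two steps give

$$
w_1=s^2u-t,\qquad w_2=(s^3+s)\left(uv+\frac{u^2}3\right)-\frac{8v}{3\pi},\tag{26}
$$

so that $\tilde a_1=1$ and $\tilde a_2=16/3\pi$. The symmetry of $G$ supplies two more orders. With $\langle\cdots\rangle=\int_0^\infty ds\cdots$,

$$
\begin{aligned}
\tilde a_3&=-2\langle s^2V_3+2sV_2w_1+V_1w_1^2\rangle\\
&=4\left\langle u\left[s^5\left(\tfrac{43}{12}+u^2\right)-s^3\left(\tfrac73+2t^2\right)+st^2\right]\right\rangle=\frac56+\frac{32}{\pi^2},\\[1mm]
\tilde a_4&=-2\langle s^2V_4+2sV_3w_1+V_2w_1^2\rangle-2\langle w_2\sigma_2\rangle\\
&=2\left(\frac{716}{35\pi}+\frac{128}{3\pi^3}\right)-2\left(\frac{2048}{315\pi}-\frac{128}{3\pi^3}\right)=\frac{1256}{45\pi}+\frac{512}{3\pi^3}.
\end{aligned}
$$

After integration by parts, these integrals reduce to tabulated moments of $1/\sinh\pi s$, $1/\sinh^2(\pi s/2)$ and $1/\cosh^2(\pi s/2)$. Dividing by $2\tan(\phi/2)$, we obtain

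$$
c_1=1+\frac{16}{3\pi}\phi+\left(\frac34+\frac{32}{\pi^2}\right)\phi^2+\left(\frac{412}{15\pi}+\frac{512}{3\pi^3}\right)\phi^3+O(\phi^4).\tag{27}
$$

The first two terms have an independent check from the fixed-centre approximation [23] and its recoil correction, which is known to be organized in $\sqrt{m_i/m}$ [24]. Two resonant centres at distance $ax$ have the scattering length $2ax$, whose molecular average is $a$. Virtual breakup into states of relative momentum $k/a$ adds

$$
a\phi\int_0^\infty dk\,|\langle k|2x|0\rangle|^2\sqrt{1+k^2}=\frac{16a\phi}{\pi}\int_0^\infty\frac{k^2\,dk}{(1+k^2)^{5/2}}=\frac{16a\phi}{3\pi}.
$$

The resonances lie beyond all orders of Eq. (27). At large $s$, $k_2\simeq2e^{-s\phi}/(s\sin2\phi)$. Hence $s_0=\Omega/\phi+O(\phi)$, where $\Omega=e^{-\Omega}=0.567\ldots$, and

$$
Q'(s_0)\simeq\frac{1+\Omega}{s_0},\qquad 2k_1^2(s_0)\simeq\frac{8(1-\Omega)^2}{\Omega^3}\,e^{-\pi s_0}.
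$$

Equation (19) gives $w(s_0)=s_0-\tilde a$ up to exponentially small terms. Substituting in $c_2=\pi r|w(s_0)|^2\cot(\phi/2)$ yields

$$
c_2=\frac{16\pi(1-\Omega)^2}{(1+\Omega)\,\phi^4}\,e^{-\pi\Omega/\phi}\,[1+O(\phi)].\tag{28}
$$

The phase $\psi$ also comes only from the pole and is smaller than any power of $\phi$. The resonances therefore sit at $a\kappa_*=e^{\pi j/s_0}$, with integer $j$ and width $c_2$ in $\vartheta$. Between them the polaron is repulsive and, to all orders in $\phi$, independent of the three-body parameter.

The coefficients in Eq. (27) grow quickly, so the convergent expression (20) should be used at moderate mass ratios.

### D. Near two and four dimensions

By Eq. (8), $k_1$ and $k_2$ are uniformly of order $\sin\pi\nu$ at fixed masses. Near both ends of the interval $2<D<4$ there is thus no Efimov effect, and $V=2k_1^2[1+O(\sin\pi\nu)]$.

As $D\to4$, the kernel $\mathcal G$ stays bounded, so $\mathcal A=\mathcal A^{(1)}[1+O(4-D)]$. Equation (14) then gives

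$$
\Delta e=-\frac{\pi^2(4-D)^2}{2z^4}\left[\ln\frac1{1-z}-z\right][1+O(4-D)],\qquad z=\frac{m_i}{2(m+m_i)}.\tag{29}
$$

In this limit the two-body dominance proposed in Ref. [12] is asymptotically exact.

As $D\to2$, we have $V=O(\nu^2)$, but the kernel becomes large. We split its defining integral at $p=1$:

- The region $p>1$ gives an operator on $L^2(d\rho)$ of norm at most $1/(2^\nu-1)=O(1/\nu)$.
- In the region $p<1$, $\Phi_s=1+O[(1+s^2)p^2]$. It gives $1/4\pi\nu^2+O[(1+s^2+s'^2)/\nu]$.

Only the constant survives multiplication by $V$, so

$$
\mathcal A=\frac{\mathcal A^{(1)}}{1-\mathcal A^{(1)}/4\pi\nu^2}\,[1+O(\nu)].
$$

Equation (14) gives $\mathcal A^{(1)}\simeq8\pi\nu^2/\cos^2(\phi/2)$, and therefore

$$
\Delta e=\frac{2\pi(D-2)(m+m_i)(2m+m_i)}{m_i(2m+3m_i)}\,[1+O(D-2)],\qquad \frac{\Delta e}{\Delta e^{(1)}}\to-\frac{2m+m_i}{2m+3m_i}.\tag{30}
$$

Three-body processes reverse the sign of the energy at every mass ratio. For $m_i\ll m$, Eq. (30) agrees with the $D\to2$ limit of Eq. (24).

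### E. Effective mass

The same amplitude fixes the leading correction to the mass. At low momenta the impurity couples to the excitations (3) with strength $g_{ad}$, and the usual second-order Bose-polaron formula [8,25] applies:

$$
\frac{m_i^*}{m_i}-1=\frac{2ng_{ad}^2}{Dm_i}\int_{\bf q}\frac{\hbar^2q^2\,\varepsilon_q/E_q}{(E_q+\hbar^2q^2/2m_i)^3}.\tag{31}
$$

For $D<4$ the integral is dominated by $q\propto\sqrt n$, where the molecules act as point particles. The correction is therefore of order $(na^D)^{(D-2)/2}$, which exceeds the $O(na^D)$ term considered in Ref. [12]. Phonon dominance was already noted at weak coupling in Ref. [8]. Equation (17) supplies its coefficient at resonance.

For a light impurity in three dimensions, away from the resonances, Eqs. (27) and (31) give

$$
E_i\simeq\frac{2\pi\hbar^2na}{m_i},\qquad \frac{m_i^*}{m_i}-1\simeq\frac{8a^2}{3}\sqrt{\frac{n}{\pi a_{dd}}}\left(\ln\frac{4m}{m_i}-\frac32\right).\tag{32}
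$$

## IV. Conclusions

We have determined the leading-order energy and effective mass of a resonant impurity in a dilute molecular condensate, for all mass ratios and all $2<D<4$. The many-body input consists of the standard low-density relations (4) and (31), while the three-body problem is solved without approximation.

Two-body scattering dominates near four dimensions. Near two dimensions, and for light impurities, three-body processes reverse the sign of the energy. In three dimensions they produce Efimov resonances of strictly positive width at every mass ratio. For a light impurity these resonances are exponentially narrow and sit on a universal repulsive background, whose expansion is elementary to all orders.

At intermediate masses our result is a convergent series rather than an elementary formula, and we have not evaluated it numerically. Positivity of the resonance width has been proved only for $D=3$ and $a_i=\infty$.
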